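\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\U{{\mathrm U}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\one{{\mathbf 1}}
\newcommand\M{{\mathcal M}}
\newcommand\K{{\mathcal K}}
\newcommand\X{{\mathcal X}}
\newcommand\D{{\mathcal D}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Cut{Cut}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}

\title{The heat-kernel master field on $\Z^d$ from an effective plaquette action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lemoine's theorem on strongly coupled $\U(N)$ lattice Yang--Mills theory with the heat-kernel action. In every dimension $d\ge2$, Wilson loop expectations have a $1/N$-expansion to all orders, uniformly in the volume. The coefficients are exponentially local, the leading one factorizes, and each satisfies an area law.

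The main step concerns a single plaquette. Up to an exponentially small relative error, the heat kernel is the exponential of a small multi-trace action times a theta series in the determinant. We prove this by applying the Schwarz lemma to an $N\times N$ matrix. The lattice theory is then solved by two Neumann series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Yang--Mills theory on the lattice}

Let $\Lambda$ be a finite two-dimensional subcomplex of $\Z^d$, with edge set $E$ and plaquette set $P$. A configuration assigns a matrix $U_e\in\U(N)$ to each oriented edge, with $U_{e^{-1}}=U_e^{-1}$. We write $U_\ell$ for the ordered product along a loop $\ell$, and $U_p$ for the product around a plaquette $p$. For $T>0$ and $t=T/N$, the heat-kernel model is the probability measure
\[
d\mu=\frac1Z\prod_{p\in P}Q(U_p)\prod_{e\in E}dU_e,\qquad
Q=\sum_{\lambda}e^{-tC_2(\lambda)/2}d_\lambda\chi_\lambda .
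\]
Here $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\Z^N$ runs over highest weights, $\chi_\lambda$ is the character, $d_\lambda$ is the dimension, and $C_2(\lambda)=\sum_i\lambda_i(\lambda_i+N+1-2i)$, so that $\Delta\chi_\lambda=-C_2(\lambda)\chi_\lambda$. Strong coupling means that $T$ is large. With $\tr=N^{-1}\Tr$, the observables attached to a loop family $L=(\ell_1,\dots,\ell_k)$ are
\[
W_L=\prod_{i=1}^k\tr U_{\ell_i},\qquad \Phi_{\Lambda,T,N}(L)=\int W_L\,d\mu .
\]

\subsection{Large-$N$ regime}

The expansion of such expectations in powers of $1/N$ goes back to 't~Hooft \cite{Hoo74}, and the leading term is called the master field. In two dimensions it has been constructed on the plane \cite{Lev17} and on the sphere \cite{DN20}, among other surfaces. In higher dimensions, most work concerns the Wilson action. Chatterjee \cite{Cha19} and Jafarov \cite{Jaf16} solved its loop equations at strong coupling, and other approaches appear in \cite{SZZ23,BCSK24,Nis25}. An all-order expansion was proved in \cite{CJ16}, with a coupling threshold depending on the order.

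The heat-kernel action is not given as the exponential of a trace polynomial, so those arguments do not apply directly. Lemoine \cite{Lem26b} treated it on the Fourier side, using the dualities of \cite{Lem26a}, walled-Brauer calculus, estimates on channel graphs, and trajectories of decorated loops. That paper is the closest earlier work, and the only one on this model that we know of. We reprove its main results without using any statement from \cite{Lem26a,Lem26b}.

\subsection{Main results}

\begin{theorem}[Construction of the master field]\label{thm:main}
For each $d\ge2$ there is $T_0(d)<\infty$ with the following property. Let $T>T_0(d)$ and let $L=(\ell_1,\dots,\ell_k)$ be a loop family. There are numbers $\Phi^{(r)}_{\Lambda,T}(L)$ and $\Phi^{(r)}_{\infty,T}(L)$, $r\ge0$, such that for all $R\ge0$, all $N\ge1$ and all finite $\Lambda$ containing $L$,
\begin{align}
\Big|\Phi_{\Lambda,T,N}(L)-\sum_{r=0}^RN^{-r}\Phi^{(r)}_{\Lambda,T}(L)\Big|&\le C_{R,L,T}\,N^{-R-1},\label{eq:exp}\\
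\big|\Phi^{(r)}_{\Lambda,T}(L)-\Phi^{(r)}_{\infty,T}(L)\big|&\le C_{r,L,T}\,2^{-\dist(\supp L,\partial\Lambda)/2},\label{eq:loc}\\
\Phi^{(0)}_{\infty,T}(L)&=\prod_{i=1}^k\Phi^{(0)}_{\infty,T}(\ell_i).\label{eq:fact}
\end{align}
In particular $\Phi_{\Lambda,T,N}(L)\to\Phi^{(0)}_{\infty,T}(L)$ whenever $N$ and $\dist(\supp L,\partial\Lambda)$ both tend to infinity.
\end{theorem}

The area law of \cite{Lem26b} follows from the same argument, with one threshold for all orders. Let $j_\ell(e)$ be the signed number of times $\ell$ traverses $e$. Let $\mathcal A(\ell)$ be the least value of $\sum_p|a_p|$ over finitely supported integer plaquette fields $a$ with boundary $-j_\ell$.

\begin{theorem}[Area law]\label{thm:area}
For $T>T_0(d)$, every $r\ge0$ and every loop $\ell$,
\[
|\Phi^{(r)}_{\infty,T}(\ell)|\le C_{r,T}\,120^{|\ell|}e^{-T\mathcal A(\ell)/4},\qquad C_{0,T}=1 .
\]
For a simple loop, $|\Phi^{(0)}_{\infty,T}(\ell)|\le e^{-(T/4-4\log120)\mathcal A(\ell)}$.
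\end{theorem}

\subsection{Overview of the proof}

Section~\ref{sec:hk} shows that, uniformly on $\U(N)$,
\[
Q(U)\approx\sum_{q}e^{-Tq^2/2}\det(U)^q\exp\big(N^2S(e^{-tq}U)\big),
\]
where $S$ is a small polynomial in the normalized traces of powers of $U$. As a formal series this is the expansion of Gross and Taylor \cite{GT93}. The splitting of a highest weight into a determinant shift $q$ and two partitions is the one used in \cite{LM25,Lem26b}, and $S$ solves a cut-and-join equation of Hurwitz theory (see \cite{Oko00}).

The formal series is correct up to an order proportional to $N$. This alone cannot control $Q$, which may be as large or as small as $e^{\pm cN^2}$. What is missing is a zero-free region, as was recognized for the HCIZ integral in \cite{GGN14,Nov20}. We obtain one from the free-fermion form of $Q$ (see \cite{MP93}), which is the determinant of a matrix with entries of size only $e^{CN}$. The formal series gives an approximate inverse of the same size, and the Schwarz lemma shows that the error is small. We have not found this argument, or Theorem~\ref{thm:hk}, in the literature.

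Once the integers $q_p$ are fixed, the loop equation closes on Wilson loops. Section~\ref{sec:loop} solves it by contraction, following \cite{CGM09,GN15,Cha19}. The equation is rooted at one occurrence of an edge, as in \cite{CPS25}. We use only traceless variations and treat the abelian part as an environment, an idea close to that of Nissim \cite{Nis25}. Section~\ref{sec:det} averages over the $q_p$ by an equation of Kirkwood--Salsburg type \cite{Rue69}. Section~\ref{sec:master} deduces both theorems.

Apart from textbook material, the inputs are the Diaconis--Shahshahani moment formula, Mehler's formula, and the usual Casimir identities. They are stated where they are used.

\subsection{Standing conventions}

One orientation of each edge and plaquette is fixed. The incidence number is $\varepsilon(e,p)\in\{0,\pm1\}$, and $(\partial^*a)(e)=\sum_p\varepsilon(e,p)a_p$. The boundary $\partial\Lambda$ consists of the edges of $\Lambda$ that belong to some plaquette outside $\Lambda$. Distances are taken in the incidence graph of cells.

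Throughout, $T$ is large in terms of $d$, and $N$ is large in terms of $T$. We put
\[
\delta=10^{-3},\qquad n=\lfloor\delta N/2\rfloor,\qquad \zeta_*=e^{-T/2}.
\]
The letter $\hbar$ is a variable, which equals $1/N$ in every statement involving $N$. Constants $C$ depend only on $d$, unless subscripts indicate otherwise. Constants implied by $O(\cdot)$ may also depend on $T$ and on the order of expansion, but not on $N$ or $\Lambda$. A superscript $[R]$ truncates a power series in $\hbar$ after the term $\hbar^R$.

\section{Stable representations and the effective action}\label{sec:hk}

\subsection{The formal action}

Consider polynomials in variables $u_j$, $j\in\Z\setminus\{0\}$, and write $\partial_j=\partial/\partial u_j$. The monomial $u_{j_1}\cdots u_{j_m}$ has \emph{degree} $\sum|j_i|$ and \emph{charge} $\sum j_i$. Let $|f|_1$ be the sum of the moduli of the coefficients of $f$. Put $(e^\gamma u)_j=e^{j\gamma}u_j$ and $f'=\sum_jju_j\partial_jf$, so that $\partial_\gamma f(e^\gamma u)=f'(e^\gamma u)$. We evaluate $f$ at a matrix by setting $u_j=\tr U^j$, and at $x\in(\C^*)^N$ by setting $u_j=u_j(x)=N^{-1}\sum_ix_i^j$.

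Let $\Cut=\sum_j|j|\sum_iu_iu_{j-i}\partial_j$, where $i$ runs strictly between $0$ and $j$. Define a formal series $\mathbf S=\sum_{k\ge1}\zeta^kS_k(s,\hbar)$ by
\begin{align}
\mathbf S|_{s=0}&=\sum_{j\ge1}\Big[\frac{\zeta^j(u_j+u_{-j})-\zeta^{2j}(u_ju_{-j}+1)}{j(1-\zeta^{2j})}-\hbar^2\log(1-\zeta^{2j})\Big],\label{eq:init}\\
-2\,\partial_s\mathbf S&=\Cut\mathbf S+\sum_{i+j\ne0}ij\,u_{i+j}\big(\partial_i\mathbf S\,\partial_j\mathbf S+\hbar^2\partial_i\partial_j\mathbf S\big).\label{eq:HJ}
\end{align}
Each $S_k$ solves a linear differential equation in the space of polynomials of degree at most $k$, with a source built from $S_1,\dots,S_{k-1}$. It is even and entire in $\hbar$, has real coefficients for real $\hbar$, and is invariant under the exchange of all $u_j$ with $u_{-j}$.

\begin{lemma}\label{lem:maj}
If $|\hbar|\le\delta/k$, then $|S_k(T,\hbar)|_1\le e^{Tk/16}$.
\end{lemma}

\begin{proof}
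Fix $K$ and $|\hbar|\le\delta/K$. For $1\le|j|\le K$ put $b_j=j^{-2}+K^{-1}$ and $\varpi_j=\delta2^{|j|}b_j$. Let $\|\cdot\|$ be the weighted $\ell^1$ norm in which each factor $u_j$ has weight $\varpi_j$. For indices of modulus at most $K$ we have
\[
\sum_i\varpi_i\varpi_{j-i}\le24\delta\,\varpi_j,\qquad
\frac{\varpi_{i+j}}{\varpi_i\varpi_j}\le\frac1{\delta b_i}\le\frac{\min(i^2,K)}\delta\quad(|i|\le|j|,\ i+j\ne0).
\]
For the first inequality, the larger of $|i|$ and $|j-i|$ is at least $|j|/2$, and $\sum_{i=1}^Kb_i\le3$. For the second, $b_{i+j}\le b_j$ when the signs agree. When they differ, $b_{i+j}\le(|i|+1)^2b_j\le4^{|i|}b_j$, and the powers of $2$ contribute $4^{-|i|}$.

Since $|\hbar|^2Kk^2\le\delta^2k$ for $k\le K$, equation \eqref{eq:HJ} gives
\[
2\|\partial_sS_k\|\le25\delta k\|S_k\|+\delta^{-1}\sum_{a+b=k}ab\min(a,b)^2\|S_a\|\,\|S_b\| .
\]
Let $y_k(s)=\delta^2A_0^ke^{ks/20}k^{-5}$. By \eqref{eq:init}, we can choose an absolute constant $A_0$ so that $\|S_k(0)\|\le y_k(0)$. As $\sum_{a+b=k}\min(a,b)^2(ab)^{-4}\le64k^{-4}$, the right-hand side above, evaluated on the $y_k$, is at most $89\delta ky_k\le2\dot y_k$. Induction on $k$ and Gr\"onwall's lemma give $\|S_k(s)\|\le y_k(s)$. Finally $\varpi_j\ge(\delta/2)^{|j|}$, so $|S_K(T,\hbar)|_1\le(2A_0/\delta)^Ke^{KT/20}$.
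\end{proof}

The \emph{effective action} is
\[
S(\zeta,u)=\sum_{k=1}^n\zeta^kS_k(T,1/N)(u),\qquad S(u)=S(\zeta_*,u).
\]
On $\U(N)$, the function $S$ is real and $S'$ is purely imaginary. Suppose that $|\zeta|\le e^{-T/3}$, that $|u_j|,|v_j|\le4^{|j|}$, and that $|u_j-v_j|\le2\hbar4^{|j|}$. Lemma~\ref{lem:maj} then gives, for $f\in\{S,S',S''\}$,
\begin{equation}\label{eq:small}
|f(\zeta,u)|\le Ce^{-T/4},\qquad|f(\zeta,u)-f(\zeta,v)|\le C\hbar e^{-T/4}.
\end{equation}

\subsection{The stable range}

Put $m(\lambda)=\sum_i|\lambda_i|$. In this section, $\equiv$ denotes equality modulo $\zeta^{n+1}$.

\begin{lemma}\label{lem:stable}
On $(\C^*)^N$,
\[
\sum_\lambda(\zeta/\zeta_*)^{m(\lambda)}e^{-tC_2(\lambda)/2}d_\lambda\chi_\lambda\equiv e^{N^2S(\zeta,u)} .
\]
\end{lemma}

\begin{proof}
The coefficients are Laurent polynomials, so we may work on $\U(N)$. Write $\mathsf p_j=Nu_j$. By the Diaconis--Shahshahani formula \cite[Theorem~2.1]{DE01}, a monomial of degree at most $N$ has the same mean under Haar measure as when the $\mathsf p_j=\overline{\mathsf p_{-j}}$, $j\ge1$, are independent centred complex Gaussians of variance $j$. So for $k\le n$, the space $\mathcal P_k$ of polynomials of degree at most $k$, with its Gaussian inner product, embeds isometrically in $L^2(\U(N))$.

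Its image consists of symmetric Laurent polynomials in the eigenvalues whose exponents have $\ell^1$ norm at most $k$. The space of all such Laurent polynomials has basis $\{\chi_\lambda:m(\lambda)\le k\}$. The two spaces coincide, because both dimensions count pairs of partitions of total size at most $k$. Hence the $\chi_\lambda$ with $m(\lambda)=k$ form an orthonormal basis of $\mathcal P_k\ominus\mathcal P_{k-1}$. This is the span of the products of complex Hermite polynomials of degree $k$, and it is the $k$-eigenspace of the Ornstein--Uhlenbeck operator
\[
\mathsf m=\sum_j|j|u_j\partial_j-2N^{-2}\sum_{j\ge1}j^2\partial_j\partial_{-j}.
\]

Let $\mathbf P(s)=\sum_\lambda\zeta^{m(\lambda)}e^{s(m(\lambda)-C_2(\lambda)/N)/2}d_\lambda\chi_\lambda$. The coefficient of $\zeta^k$ in $\mathbf P(0)$ is the reproducing kernel of that eigenspace at $(U,I_N)$. For the orthonormal Hermite polynomials of one complex Gaussian of variance $j$, Mehler's formula reads
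\[
\sum_{a,b\ge0}r^{a+b}H_{ab}(\mathsf p)\overline{H_{ab}(\mathsf q)}=\frac1{1-r^2}\exp\frac{r(\mathsf p\bar{\mathsf q}+\bar{\mathsf p}\mathsf q)-r^2(|\mathsf p|^2+|\mathsf q|^2)}{j(1-r^2)} .
\]
Taking $r=\zeta^j$ and $\mathsf q=N$, and multiplying over $j$, gives $\mathbf P(0)\equiv e^{N^2\mathbf S(0)}$.

Next, $2\partial_s\mathbf P\equiv(N^{-1}\Delta+\mathsf m)\mathbf P$. On trace polynomials, with $u_0=1$, the Laplacian is (see \cite{DHK13})
\[
N^{-1}\Delta=-\sum_j|j|u_j\partial_j-\Cut-N^{-2}\sum_{i,j}ij\,u_{i+j}\partial_i\partial_j .
\]
Adding $\mathsf m$ cancels the first sum and the terms with $i+j=0$. The resulting equation for $N^{-2}\log\mathbf P$ is \eqref{eq:HJ}. Now take $s=T$.
\end{proof}

\subsection{Uniform asymptotics of the heat kernel}

For real $\sigma$ and integer $q$, put
\[
\Xi_\sigma(U)=e^{N^2S(e^{-t\sigma}U)-N^2S(U)},\qquad
\Theta_q(U)=\one_{\{q^2\le n\}}e^{-Tq^2/2}\det(U)^q\,\Xi_q(U),\qquad\Theta=\sum_q\Theta_q .
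\]
Since $S'(U)$ is imaginary, Taylor's formula and \eqref{eq:small} give, on $\U(N)$,
\begin{equation}\label{eq:theta}
|\Xi_\sigma|\le e^{\sigma^2}\quad(\sigma^2\le n),\qquad|\Theta-1|\le\tfrac12 .
\end{equation}

\begin{theorem}\label{thm:hk}
On $\U(N)$ we have $Q=e^{N^2S+\mathcal E}\,\Theta$, where $\mathcal E$ is smooth and $|\mathcal E|+\|\nabla\mathcal E\|\le e^{-N/2}$. The gradient is taken for the Hilbert--Schmidt metric.
\end{theorem}

\begin{proof}
\emph{Step 1: a determinant.} Let $I=\{0,\dots,N-1\}$ and $c=(N-1)/2$. For $x\in(\C^*)^N$ let $F(y)=\prod_i(y-x_i)$. For $h\in\Z$, let $\sum_{k\in I}r_k^x(h)y^k$ be the remainder of $y^h$ modulo $F$. Thus $r^x_k(h)=\one_{\{h=k\}}$ for $h\in I$. With $h_i=\lambda_i+N-i$, Weyl's formula says that $\det[r^x_{N-k}(h_i)]_{i,k=1}^N=\chi_\lambda(x)$. At $x=\one=(1,\dots,1)$ this equals $d_\lambda$. For a parameter $\beta\ne0$, put
\[
w(h)=(\zeta/\zeta_*)^{|h-c|-c}\,\beta^{\one_{\{h>c\}}}\,e^{-t(h-c)^2/2},\qquad
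M_{jk}=\sum_{h\in\Z}\frac{w(h)}{w(j)}\,r^{\one}_j(h)\,r^x_k(h)\quad(j,k\in I).
\]
The matrix $M$ is entire in $\zeta$ and is the identity at $\zeta=0$. By the Cauchy--Binet formula,
\[
\tau(x):=\det M=\sum_\lambda(\zeta/\zeta_*)^{D(\lambda)}\beta^{b(\lambda)}e^{-tC_2(\lambda)/2}d_\lambda\chi_\lambda(x).
\]
Here $D(\lambda)=\sum_i|h_i-c|-\sum_{j\in I}|j-c|$ and $b(\lambda)=\#\{i:h_i>c\}-\#\{j\in I:j>c\}$. For $\zeta=\zeta_*$ and $\beta=1$ we have $\tau=Q$.

\smallskip
\emph{Step 2: its first $n$ Taylor coefficients.} The set $\{h_i\}$ is obtained by moving some points of $I$ to sites outside $I$. Each move adds at least $1$ to $D$, and moving the point $j$ adds at least $c+1-|j-c|$. So if $D(\lambda)\le n$, at most $n$ points move, and all of them lie within $n$ of the ends of $I$. Therefore $\lambda=q\one+\lambda'$, where $|q|\le n$ and $\lambda'_i=0$ for $2n<i\le N-2n$.

For any $\lambda$ of this form, shifting $I$ by $q$ adds $q^2$ to $D$, and $\lambda'$ then moves points away from $c$. Hence $D(\lambda)=q^2+m(\lambda')$ and $b(\lambda)=q$. Also $C_2(\lambda)=C_2(\lambda')+2q\sum_i\lambda'_i+Nq^2$, and $\chi_{\lambda'}$ is homogeneous of degree $\sum_i\lambda'_i$. Lemma~\ref{lem:stable} now gives
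\begin{equation}\label{eq:cong}
\tau(x)\equiv\tilde\tau\big(u(x),\textstyle\prod_ix_i\big),\qquad
\displaystyle\tilde\tau(u,\alpha):=\sum_{q^2\le n}\zeta^{q^2}(\alpha\beta)^qe^{N^2S(\zeta,e^{-tq}u)} .
\end{equation}
This remains true if $\beta$ is a nonvanishing holomorphic function of $\zeta$.

\smallskip
\emph{Step 3: bounds.} Fix $x$ with distinct entries and $|\log|x_i||\le1/N$. Write $u=u(x)$ and $\alpha=\prod_i x_i$. Let $|\zeta|\le e^{-T/3}$, and choose
\[
\beta=\exp\big(TN[S'(\zeta,u)-S'(\zeta_*,u)]\big).
\]
Then $\beta=1$ at $\zeta_*$, and $|\beta|^{\pm1}\le e^{N}$. For $\frac12\le|y|,|y'|\le3$ put $v_j=u_j+\hbar(y'^j-y^j)$. This is the effect of replacing an eigenvalue $y$ by $y'$. By \eqref{eq:small},
\[
\big|N^2S(\zeta,e^{-tq}v)-N^2S(\zeta,v)+TNqS'(\zeta,u)\big|\le Cq^2,\qquad|\Re\,TNS'(\zeta_*,u)|\le C .
\]
The second bound follows by comparing $x$ with the unitary point $(x_i/|x_i|)_i$. Thus the choice of $\beta$ cancels the only large real exponent, and the $q$-th term of $e^{-N^2S(\zeta,v)}\tilde\tau(v,\alpha y'/y)$ has modulus at most $(C|\zeta|)^{q^2}$. Using \eqref{eq:small} once more,
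\begin{equation}\label{eq:ratio}
\big|e^{-N^2S(\zeta,u)}\tilde\tau(u,\alpha)-1\big|\le\tfrac12,\qquad
\Big|\frac{\tilde\tau(v,\alpha y'/y)}{\tilde\tau(u,\alpha)}\Big|\le e^{CN}.
\end{equation}

Let $\gamma$ be the oriented boundary of the annulus $\{\frac12<|y|<2\}$. For $j\in I$, set
\[
\langle g\rangle_j=\frac1{(2\pi i)^2}\oint_{|y'|=3}\oint_\gamma\frac{g(y,y')F(y')}{(y'-y)F(y)}\,dy\,\frac{dy'}{y'^{\,j+1}} .
\]
We have $|\langle g\rangle_j|\le C^N\sup|g|$. Lagrange interpolation gives $r^x_j(h)=\langle y^h\rangle_j$, so $|r_j^x(h)|\le C^N2^{|h|}$. By continuity the same bound holds at $x=\one$.

Let $j\in I$, $h\notin I$ and $\Delta_{hj}=|h-c|-|j-c|$. Since $|h-c|\ge N/2$, we have $t((h-c)^2-(j-c)^2)\ge T\Delta_{hj}/2$. Therefore
\[
|w(h)/w(j)|\le e^N(|\zeta|e^{T/4})^{\Delta_{hj}}\le e^N8^{-(|h-c|-c)} .
\]
Summing over $h$ shows that $\|M\|\le e^{CN}$.

\smallskip
\emph{Step 4: an approximate inverse.} Let $f_j(y)=\sum_hw(h)w(j)^{-1}r_j^{\one}(h)y^h$. Then $f_j(x_i)=\sum_kM_{jk}x_i^k$, so $\det[f_j(x_i)]$ is $\tau(x)$ times the Vandermonde determinant. For $\zeta$ near $0$, the function $\sum_j(M^{-1})_{kj}f_j$ takes the value $x_i^k$ at each $x_i$. Cramer's rule therefore gives
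\[
\sum_j(M^{-1})_{kj}f_j(y')=\sum_{i=1}^Nx_i^k\,\frac{F(y')}{(y'-x_i)F'(x_i)}\,\frac{\tau(x^{i\to y'})}{\tau(x)} .
\]
Here $x^{i\to y'}$ is $x$ with $x_i$ replaced by $y'$, and $\beta$ is left unchanged. For $j\in I$, the coefficient of $y'^j$ on the left is $(M^{-1})_{kj}$. By \eqref{eq:cong} and the residue theorem,
\[
(M^{-1})_{kj}\equiv B_{kj}:=\Big\langle y^k\,\frac{\tilde\tau(v,\alpha y'/y)}{\tilde\tau(u,\alpha)}\Big\rangle_j .
\]
By \eqref{eq:ratio}, $B$ is holomorphic on $|\zeta|\le e^{-T/3}$ and bounded there by $e^{CN}$. So $BM-\mathrm{Id}$ is bounded by $e^{CN}$ on this disc and vanishes to order $n+1$ at $0$. The Schwarz lemma gives
\[
\|BM-\mathrm{Id}\|\le e^{CN-T(n+1)/15}\le\tfrac12\qquad(|\zeta|\le e^{-2T/5}),
\]
because $n+1\ge\delta N/2$ and $C$ does not depend on $T$. Hence $\tau(x)\ne0$ on this smaller disc.

\smallskip
\emph{Step 5: conclusion.} On the smaller disc, $\log(\tau/\tilde\tau)$ is holomorphic, vanishes to order $n+1$ at $0$, and has real part at most $CN^2$. By the Borel--Carath\'eodory inequality, its modulus is at most $CN^2$ on the disc of half the radius. By the Schwarz lemma, its modulus at $\zeta_*$ is at most $CN^2(2e^{-T/10})^{n+1}\le e^{-N}$.

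At $\zeta_*$ we have $\tau=Q$ and $\tilde\tau=e^{N^2S}\Theta$. By continuity, the holomorphic function $\mathcal E=\log(Q/e^{N^2S}\Theta)$ is thus bounded by $e^{-N}$ on the whole polyannulus $|\log|x_i||\le1/N$. Cauchy's estimate bounds its derivative in each eigenangle by $Ne^{-N}$. For a central function, $\|\nabla\mathcal E\|$ is the Euclidean norm of these derivatives.
\end{proof}

\section{The rooted master loop equation}\label{sec:loop}

\subsection{The determinant field}

Given $U$, attach to the plaquettes independent integers $q_p$, with the complex weights $\Theta_{q_p}(U_p)/\Theta(U_p)$, which sum to $1$. Let $\E$ denote summation over $q$ followed by integration against $\mu$. Then $\Phi_{\Lambda,T,N}(L)=\E[W_L]$. By Theorem~\ref{thm:hk}, the density of $U$ at fixed $q$ is a constant times
\begin{equation}\label{eq:dens}
\prod_p\det(U_p)^{q_p}\exp\big(N^2S(e^{-tq_p}U_p)+\mathcal E(U_p)\big).
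\end{equation}

For $a\in\Z^P$ put $A=\supp a$, $|a|^2=\sum_p a_p^2$ and $1_a=\prod_{p\in A}\one_{\{q_p=a_p\}}$. By inclusion--exclusion, every function $G$ on $\Z^P$ has a unique expansion $G=\sum_aG_a1_a$. We set
\[
\|G\|=\sum_a|G_a|\,\eta^{|a|^2},\qquad\eta=\frac1{40d}.
\]
This norm is multiplicative on functions of disjoint sets of variables.

We shall also need to freeze some of the $q_p$. Let $\max_p a_p^2\le n$ and $s\in[0,1]$. Define $\E_{a,s}$ like $\E$, except that for $p\in A$ we set $q_p=sa_p$ and use the weight $\Xi_{sa_p}(U_p)/\Theta(U_p)$. The density is then \eqref{eq:dens} without the determinants on $A$, and $\E_{0,s}=\E$. Under $\E_{a,s}$, the letter $G$ always denotes a function of $(q_p)_{p\notin A}$.

\begin{lemma}\label{lem:apriori}
We have $|\E G|\le\|G\|$. Suppose that $H(U,q)$ depends on $q$ only through a set $J$ of at most $m$ plaquettes, and that $|H|\le\prod_{p\in J}(1+|q_p|)^m$. Then $|\E_{a,s}[HG]|\le C_me^{2|a|^2}\|G\|$.
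\end{lemma}

\begin{proof}
Take $G=1_b$ and fix $U$. The plaquettes outside $A\cup J\cup\supp b$ sum to $1$. By \eqref{eq:theta}, we have $|\Theta_k/\Theta|\le(\eta/2)^{k^2}$ for $k\ne0$, and $|1/\Theta|\le2$. The weights on $A$ have product at most $(2e)^{|a|^2}$ in modulus. The remaining Gaussian decay, and the gap between $2e$ and $e^2$, absorb the polynomial factors.
\end{proof}

\subsection{The loop operator}

We now regard $L$ as an ordered list of nonempty, cyclically reduced closed words, of total length $|L|$. After each operation we erase backtracks by a fixed rule and delete empty words, which does not change the function $W_L$. For $60\le\rho\le120$, let $\X_\rho$ be the weighted $\ell^1$ space with basis $W_Lq^m$, where $q^m$ is a monomial in the variables $q_p$, and with
\[
\|W_Lq^m\|_\rho=\prod_i\omega_{|\ell_i|},\qquad\omega_k=\frac{\rho^k}{60k^2}.
\]
The sequence $1,\omega_1,\omega_2,\dots$ is nondecreasing, so erasing backtracks does not increase the norm. Let $\Pi$ be the projection onto the terms with $L=\varnothing$.

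Introduce a complex bookkeeping parameter $z$, with $|z|\le e^{T/4}$. The model corresponds to $z=1$. Define
\[
\mathsf S_p=\sum_{k\ge1}(z\zeta_*)^kS_k(T,\hbar)(e^{-T\hbar q_p}U_p)=\sum_{r\ge0}\hbar^r\mathsf S_{p,r},
\]
and define $\mathsf S'_p$ in the same way from the $S_k'$. By Lemma~\ref{lem:maj} and Cauchy's estimate in $\hbar$, the contribution of $S_k$ to $\mathsf S_{p,r}$ has degree at most $r$ in $q_p$, and the moduli of its coefficients sum to at most
\begin{equation}\label{eq:coef}
C_r(Tk)^re^{-3Tk/16}.
\end{equation}
For $z=1$ and $|q_p|^2\le n$, the same estimates and Taylor's formula give
\begin{equation}\label{eq:trunc}
S(e^{-tq_p}U_p)-\mathsf S_p^{[R]}=O\big(\hbar^{R+1}(1+|q_p|)^{R+1}\big).
\end{equation}
This bound holds for the sum of the moduli of the coefficients of the trace monomials, even when each is multiplied by its degree. Indeed, $\hbar\le\delta/2k$ for $k\le n$, we have $t|q_p|\le1$, and the terms with $k>n$ are exponentially small in $N$.

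Let $L=(\ell,L')$, and let $e$ be the first letter of $\ell$, called the root. An occurrence $o$ of $e^{\pm1}$ in a loop $\tilde\ell$ has a sign $\epsilon_o=\pm1$. It also has a cut point, just before $e$ or just after $e^{-1}$. Let $\tilde\ell_o$ be the loop read from that point. For $o$ in $\ell$ itself, the cut point gives a factorization $\ell=\ell_o'\ell_o''$. Define
\[
\D W_{\tilde\ell}=\sum_{o\in\tilde\ell}\epsilon_o\big(W_{\ell\tilde\ell_o}-W_\ell W_{\tilde\ell}\big),
\]
and extend $\D$ to products by the Leibniz rule. The \emph{loop operator} $\M=\sum_r\hbar^r\M_r$ commutes with multiplication by the $q_p$, satisfies $\M\Pi=0$, and is given by
\begin{equation}\label{eq:M}
\M W_L=-\Big(\sum_{o\in\ell,\ o\ne\mathrm{root}}\epsilon_oW_{\ell_o'}W_{\ell''_o}+\sum_{p\ni e}\D\mathsf S_p\Big)W_{L'}+\hbar^2\big(j_\ell(e)W_L-\D W_{L'}\big).
\end{equation}

\begin{lemma}\label{lem:M}
On $\X_\rho$ we have $\|\M_0\|\le\frac12$ and $\|\M_1\|\le1$. For $\rho<\rho'$, every $\M_r$ is bounded from $\X_{\rho'}$ to $\X_\rho$, uniformly in $\Lambda$ and $z$.
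\end{lemma}

\begin{proof}
Since $\ell$ is cyclically reduced, the cut points in the first sum are distinct and both pieces are nonempty. That sum therefore has norm at most $\sum_{0<k<|\ell|}\omega_k\omega_{|\ell|-k}\le\frac14\omega_{|\ell|}$.

A monomial of degree at most $k$ in the traces of powers of $U_p$ has length at most $4k$, and it has at most $k$ occurrences of $e^{\pm1}$. Its image under $\D$ has norm at most $2k\rho^{4k}\omega_{|\ell|}$. By \eqref{eq:coef}, the second sum is bounded at every order, with norm at most $\frac14\omega_{|\ell|}$ at orders $0$ and $1$.

The last term of \eqref{eq:M} has norm at most $C|L|^3\|W_L\|_\rho=C|L|^3(\rho/\rho')^{|L|}\|W_L\|_{\rho'}$.
\end{proof}

\subsection{Expansion at fixed determinant field}

Define
\[
\phi=\Pi(1-\M)^{-1}=\sum_{r\ge0}\hbar^r\phi_r .
\]
For $f\in\X_{120}$, the coefficients of $(1-\M)^{-1}f=\sum_r\hbar^rf_r$ are
\[
f_0=(1-\M_0)^{-1}f,\qquad f_r=(1-\M_0)^{-1}\sum_{i=1}^r\M_if_{r-i}.
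\]
Each step costs an arbitrarily small decrease of $\rho$. Hence $\|f_r\|_\rho=O(\|f\|_{120})$ for every $r$ and every fixed $\rho<120$. This is why $T_0$ does not depend on the order. The operator $\phi_r$ is holomorphic in $z$, takes values in polynomials in $q$, and raises the degree in $q$ by at most $r$. By construction,
\begin{equation}\label{eq:res}
f-\phi^{[R]}f=\big(1-\Pi-\M^{[R]}\big)\sum_{r\le R}\hbar^rf_r+\sum_{i,r\le R<i+r}\hbar^{i+r}\M_if_r .
\end{equation}

For fixed $q\in(i\R)^P$, let $\nu_q$ be the probability measure with density proportional to $\prod_pe^{N^2S(e^{-tq_p}U_p)}$. This density is positive because $e^{-tq_p}U_p$ is unitary.

\begin{proposition}\label{prop:loop}
Let $z=1$, and let $f\in\X_{120}$ have degree at most $R$ in $q$. Then
\[
\E_{a,s}\big[G\,(f-\phi^{[R]}f)\big]=O\big(\hbar^{R+1}e^{2|a|^2}\|G\|\,\|f\|_{120}\big).
\]
Likewise, $\nu_q[f]-\phi^{[R]}f=O(\hbar^{R+1}\|f\|_{120})$, with a constant depending on $q$.
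\end{proposition}

\begin{proof}
We may assume $R\ge2$, by Lemma~\ref{lem:apriori}. An orthonormal basis $(X_\alpha)$ of $\mathfrak{su}(N)$ satisfies, for all matrices $Y$ and $Y'$,
\[
\sum_\alpha X_\alpha YX_\alpha=-\Tr(Y)I_N+\frac YN,\qquad
\sum_\alpha\tr(X_\alpha Y)\tr(X_\alpha Y')=-\frac{\tr(YY')-\tr Y\tr Y'}N .
\]
Let $\partial_\alpha$ be the derivative in $U_e$ with $\partial_\alpha U_e=X_\alpha U_e$. It annihilates determinants. The two identities give
\[
\sum_\alpha\partial_\alpha\tr(X_\alpha U_\ell)=-N\sum_{o\in\ell}\epsilon_o\big(W_{\ell'_o}W_{\ell''_o}-\hbar^2W_\ell\big),\qquad
\sum_\alpha\tr(X_\alpha U_\ell)\,\partial_\alpha W_{L'}=-\hbar\,\D W_{L'} .
\]

Let $\varrho$ be the density at fixed $q$. By Haar invariance, $\sum_\alpha\partial_\alpha[\tr(X_\alpha U_\ell)W_{L'}\varrho]$ has integral zero. Expand this derivative and divide by $-N$. The root contributes $W_L$, and we find that $W_L-\M W_L$ integrates to zero against $\varrho$, with two modifications. The series $\mathsf S_p$ is replaced by $S(e^{-tq_p}U_p)$, and there is an extra term from $\nabla\mathcal E$, bounded by $Ce^{-N/2}$.

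By \eqref{eq:trunc} and Lemma~\ref{lem:apriori}, it follows that
\[
\E_{a,s}\big[G\,(1-\Pi-\M^{[R]})W_Lq^m\big]=O\big(\hbar^{R+1}e^{2|a|^2}\|G\|\big),
\]
uniformly in $L$ and in monomials $q^m$ of degree at most $2R$. Basis elements have norm at least $1$, so this controls the first term of \eqref{eq:res}. The second term is controlled by Lemmas~\ref{lem:M} and~\ref{lem:apriori}. The proof for $\nu_q$ is the same, with $|\nu_q[H]|\le\sup|H|$ in place of Lemma~\ref{lem:apriori}.
\end{proof}

\subsection{Locality}

The support of a basis element $W_Lq^m$ or $1_a$ is the set of edges of the loops and plaquettes appearing in it. A plaquette is \emph{within $k$ steps} of a set of edges if it ends a chain of at most $k$ plaquettes, in which the first contains an edge of the set and consecutive ones share an edge.

An operator depending on $z$ is \emph{local} if the following holds for every basis element $f$ and every $k$. The coefficient of $z^k$ in the image of $f$ involves only $\supp f$ and the plaquettes within $k$ steps of it, and it depends on $\Lambda$ only through which of those plaquettes $\Lambda$ contains. Sums and compositions of local operators are local. Each $\M_r$ is local, because $\mathsf S_p$ carries a factor $z$. Hence each $\phi_r$ is local.

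\section{The determinant sector}\label{sec:det}

\subsection{Response to a determinant shift}

Define polynomials $\Gamma_{p,r}$ in $q$ by
\[
-T\hbar^{-1}\phi(\mathsf S'_p)=\sum_{r\ge-1}\hbar^r\Gamma_{p,r}.
\]
The degree of $\Gamma_{p,r}$ is at most $r+1$, and the moduli of its coefficients have sum $O(1)$.

\begin{lemma}\label{lem:Gamma}
\begin{enumerate}
\item For $|z|\le2$ we have $\Gamma_{p,0}=\sum_{p'}c_{pp'}q_{p'}$, where all row and column sums of $(|c_{pp'}|)$ are at most $1$.
\item For $z=1$ we have $\Gamma_{p,-1}=0$, and $\sum_p\varepsilon(e,p)\Gamma_{p,r}=0$ for all $e$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Gamma_{p,0}=-T(\phi_0\mathsf S'_{p,1}+\phi_1\mathsf S'_{p,0})$. This is a linear form in $q$, because each $S_k$ is even in $\hbar$. By Lemma~\ref{lem:M} and \eqref{eq:coef}, $|c_{pp'}|\le CT^2e^{-3T/16}\le1$ for $|z|\le e^{T/4}$. Let $k\ge1$ be the least integer such that $p'$ is within $k$ steps of $p$. By locality, $c_{pp'}$ vanishes to order $k$ at $z=0$. So $|c_{pp'}|\le(2e^{-T/4})^k$ for $|z|\le2$. At most $(8d)^k$ plaquettes are within $k$ steps of a given one.

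(2) By Proposition~\ref{prop:loop} and \eqref{eq:trunc}, $\phi(\mathsf S'_p)$ is the asymptotic expansion of $\nu_q[S'(e^{-tq_p}U_p)]$ for imaginary $q$. For $q=0$ this expectation vanishes, since complex conjugation of all matrices preserves $\nu_0$ and changes the sign of $S'$. Hence the constant $\Gamma_{p,-1}$ is zero. Differentiating the partition function of $\nu_q$ along $U_e\mapsto e^{i\theta}U_e$ gives
\[
\sum_p\varepsilon(e,p)\,\nu_q[S'(e^{-tq_p}U_p)]=0 .
\]
So the polynomial $\sum_p\varepsilon(e,p)\Gamma_{p,r}$ vanishes on $(i\R)^P$, and therefore identically.
\end{proof}

Let $z=1$. Proposition~\ref{prop:loop} at order $R+1$, together with \eqref{eq:trunc}, now gives
\begin{equation}\label{eq:resp}
\E_{a,s}\big[-TN\,S'(e^{-tq_p}U_p)\,G\big]=\sum_{r=0}^R\hbar^r\,\E_{a,s}[\Gamma_{p,r}G]+O\big(\hbar^{R+1}e^{2|a|^2}\|G\|\big).
\end{equation}
Differentiate the integral of \eqref{eq:dens} along $U_e\mapsto e^{i\theta}U_e$, and divide by $iN$. This shows that
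\[
\E\Big[G\Big((\partial^*q)(e)+N\sum_p\varepsilon(e,p)S'(e^{-tq_p}U_p)\Big)\Big]=O(e^{-N/2}\|G\|).
\]
By \eqref{eq:resp} and Lemma~\ref{lem:Gamma}(2), the field $q$ is therefore closed to all orders:
\begin{equation}\label{eq:closed}
\E[G\,(\partial^*q)(e)]=O(\hbar^{R+1}\|G\|).
\end{equation}

\subsection{A Kirkwood--Salsburg equation}

For $|z|\le2$, we define an operator $\K=\sum_r\hbar^r\K_r$ on functions of $q$. Put $\K1=0$, and let $a\ne0$.

If $\partial^*a\ne0$, let $e$ be the first edge, in a fixed ordering of the edges of $\Z^d$, with $(\partial^*a)(e)\ne0$. Let $J$ be the set of plaquettes of $P\setminus A$ that contain $e$. Put
\[
\K1_a=1_a\Big(1-\prod_{p\in J}\big(1-z\one_{\{q_p\ne0\}}\big)\Big).
\]
If $\partial^*a=0$, put
\[
\gamma_s=\sum_{r\ge0}\hbar^r\sum_{p\in A}a_p\Gamma_{p,r}\big|_{q_A=sa},\qquad
g_s=\exp\int_s^1\gamma_{s'}\,ds',\qquad
\K1_a=e^{-T|a|^2/2}\,\one_{\{q_A=0\}}\,g_0 .
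\]
Here $g_s=\sum_r\hbar^rg_{s,r}$ is a formal series whose coefficients are functions of $(q_p)_{p\notin A}$.

\begin{lemma}\label{lem:K}
The operators $\K_r$ are local and are bounded uniformly in $\Lambda$ and $z$. Moreover $\|\K_0\|\le\frac12$.
\end{lemma}

\begin{proof}
Locality follows from the definition and from the locality of the $\phi_r$. Note that $\|\one_{\{q_p\ne0\}}\|\le3\eta$. In the first case, this gives
\[
\|\K1_a\|\le\big((1+6\eta)^{2d}-1\big)\|1_a\|\le\tfrac12\|1_a\|.
\]

In the second case, $g_{s,0}=\exp(\kappa+\sum_{p\notin A}\kappa_pq_p)$. By Lemma~\ref{lem:Gamma}(1) and Schur's test, each of $|\kappa|$, $\sum|\kappa_p|$ and $\sum|\kappa_p|^2$ is at most $|a|^2$. The inequality $2|\kappa_pk|\le|\kappa_p|^2+k^2$ gives
\[
\|e^{\kappa_pq_p}\|=1+\sum_{k\ne0}|e^{\kappa_pk}-1|\eta^{k^2}\le e^{|\kappa_p|+|\kappa_p|^2/2},\qquad
\|q_p^me^{\kappa_pq_p}\|\le C_me^{|\kappa_p|^2/2}\quad(m\ge1).
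\]
Each $g_{s,r}$ is $g_{s,0}$ times a polynomial of degree at most $2r$, whose coefficients have a sum of moduli bounded by a polynomial in $|a|$. Hence
\begin{equation}\label{eq:g}
\|g_{s,0}\|\le e^{3|a|^2},\qquad\|g_{s,r}\|=O(e^{3|a|^2}).
\end{equation}
Since $\|\one_{\{q_A=0\}}\|\le e^{|a|^2}$, we obtain $\|\K_r1_a\|=O(e^{(4-T/2)|a|^2})$, with constant $1$ when $r=0$. For large $T$ we have $e^{(4-T/2)|a|^2}\le\frac12\eta^{|a|^2}$.
\end{proof}

Let $\Pi G=G(0)$, which is the coefficient of the constant function $1$. Define
\[
\psi=\Pi(1-\K)^{-1}=\sum_{r\ge0}\hbar^r\psi_r .
\]
The $\psi_r$ are local linear functionals, holomorphic in $z$ and bounded uniformly in $\Lambda$ and $|z|\le2$. Also $\psi1=1$.

\begin{proposition}\label{prop:gas}
For $z=1$ we have $\E G=\psi^{[R]}G+O(\hbar^{R+1}\|G\|)$.
\end{proposition}

\begin{proof}
The identity \eqref{eq:res} holds with $\K$ and $\psi$ in place of $\M$ and $\phi$. Since $|\E G|\le\|G\|$, it is enough to prove, uniformly in $a\ne0$, that
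\begin{equation}\label{eq:KS}
\E[1_a-\K^{[R]}1_a]=O(\hbar^{R+1}\|1_a\|).
\end{equation}

Suppose that $\partial^*a\ne0$. Then $1_a-\K1_a=1_a\one_{\{q_J=0\}}$. Where this function is nonzero, $(\partial^*q)(e)$ equals the nonzero integer $(\partial^*a)(e)$. So \eqref{eq:KS} follows from \eqref{eq:closed}.

Suppose that $\partial^*a=0$. If $\max_p a_p^2>n$, then $\E1_a=0$, while $\|\K_r1_a\|=O(e^{(4-T/2)|a|^2})=O(e^{-n}\|1_a\|)$. So assume $\max_p a_p^2\le n$. Since $\prod_p\det(U_p)^{a_p}=1$, we have
\[
\E1_a=e^{-T|a|^2/2}\,\E_{a,1}[1],\qquad\E_{a,0}[G]=\E[\one_{\{q_A=0\}}G].
\]
We interpolate between these two expressions:
\[
\frac d{ds}\E_{a,s}[g_s^{[R]}]=\E_{a,s}\Big[\partial_sg_s^{[R]}-TNg_s^{[R]}\sum_{p\in A}a_pS'(e^{-tsa_p}U_p)\Big].
\]
By \eqref{eq:resp}, we may replace the integrand by $\partial_sg_s^{[R]}+\gamma_s^{[R]}g_s^{[R]}$. Since $\partial_sg_s=-\gamma_sg_s$, only powers of $\hbar$ higher than $R$ remain. Their coefficients are $g_{s,0}$ times polynomials, and they satisfy \eqref{eq:g}. So the derivative is $O(\hbar^{R+1}e^{6|a|^2})$. Integrate over $s\in[0,1]$, use $g_1=1$, and multiply by $e^{-T|a|^2/2}$. This gives \eqref{eq:KS}.
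\end{proof}

\section{The master field: construction and area law}\label{sec:master}

For $|z|\le2$, define
\[
\Phi^{(r)}_\Lambda(L;z)=\sum_{i+j=r}\psi_i(\phi_jW_L),\qquad\Phi^{(r)}_{\Lambda,T}(L)=\Phi^{(r)}_\Lambda(L;1).
\]
A monomial $q^m$ of bounded degree has $\|q^m\|=O(1)$. So these functions are holomorphic in $z$ and are $O(120^{|L|})$, uniformly in $\Lambda$.

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Expansion.} Proposition~\ref{prop:loop}, with $a=0$ and $G=1$, gives
\[
\Phi_{\Lambda,T,N}(L)=\sum_{j\le R}\hbar^j\,\E[\phi_jW_L]+O(\hbar^{R+1}120^{|L|}).
\]
Apply Proposition~\ref{prop:gas} to each polynomial $\phi_jW_L$. This proves \eqref{eq:exp} for $N$ large in terms of $T$. The remaining values of $N$ are covered by $|W_L|\le1$ and the bounds on the coefficients.

\smallskip
\emph{Locality.} Let $\Lambda$ and $\Lambda'$ contain $L$, with both boundaries at distance at least $D$ from $\supp L$. Both then contain every plaquette within $D/2$ steps of $L$. Since the $\phi_j$ and $\psi_i$ are local, the Taylor coefficients of $\Phi^{(r)}_\Lambda(L;z)$ and $\Phi^{(r)}_{\Lambda'}(L;z)$ agree up to order $D/2$. The Schwarz lemma on $|z|\le2$ gives
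\[
|\Phi^{(r)}_{\Lambda,T}(L)-\Phi^{(r)}_{\Lambda',T}(L)|=O(120^{|L|}2^{-D/2}).
\]
So the limit $\Phi^{(r)}_{\infty,T}(L)$ exists and satisfies \eqref{eq:loc}. The joint limit follows from \eqref{eq:exp} and \eqref{eq:loc}.

\smallskip
\emph{Factorization.} The quantity $\phi_0W_L$ does not involve $q$, so it equals $\Phi^{(0)}_{\Lambda,T}(L)$. Put $f=(1-\Pi)(1-\M_0)^{-1}W_L$. Then $W_L-\phi_0W_L=(1-\M_0)f$. Every list appearing in $f$ is nonempty, and $\M_0$ acts only on the first loop of a list. Appending another list $L'$ therefore gives
\[
W_LW_{L'}-(\phi_0W_L)W_{L'}=(1-\M_0)(fW_{L'}).
\]
Apply $\phi_0=\Pi(1-\M_0)^{-1}$. The right-hand side becomes $\Pi(fW_{L'})=0$. Thus $\phi_0$ is multiplicative, and \eqref{eq:fact} follows in the infinite-volume limit.
\end{proof}

\subsection{Area law}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Consider the total current $\sum_ij_{\ell_i}$ of a list. The terms of \eqref{eq:M} that do not contain $z$ preserve it. A term containing $z^k$ comes from a monomial of charge at most $k$ in modulus, so it changes the current by at most $k$ plaquette boundaries. The empty list has current zero. Hence $\phi_jW_\ell$ vanishes to order $\mathcal A(\ell)$ at $z=0$.

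Its norm is $O(120^{|\ell|})$ on the disc $|z|\le e^{T/4}$. By the Schwarz lemma, its norm at $z=1$ is $O(120^{|\ell|}e^{-T\mathcal A(\ell)/4})$. Applying the bounded functionals $\psi_i$ and passing to infinite volume proves the first bound. For $r=0$ the constant is $1$, because $\|\phi_0\|\le2$ and $\omega_k\le120^k/60$. For a simple loop we have $|\ell|\le4\mathcal A(\ell)$, which gives the second bound.
\end{proof}

\subsection{Concluding remarks}

The heat kernel enters Sections~\ref{sec:loop}--\ref{sec:master} only through Theorem~\ref{thm:hk} and the properties of the polynomials $S_k$. The master field itself is the solution $\phi_0$ of a closed equation on Wilson loops, namely the planar loop equation of the multi-trace action $\sum_k\zeta_*^kS_k(T,0)$. The determinant field affects only the corrections. The expansion \eqref{eq:exp} is asymptotic, and we make no claim about its convergence in $1/N$.

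\end{document}
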